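\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}{Claim}
\newtheorem{conjecture}{Conjecture}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\ov}{ov}
\newcommand{\cP}{\mathcal{P}}

\title{On the diameter of edge-disjoint spanning trees in graphs with given minimum degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
By a theorem of Erd\H{o}s, Pach, Pollack and Tuza [\textit{J. Combin. Theory Ser. B, 47 (1989), 73--79}], the largest possible diameter of a connected graph with $n$ vertices and minimum degree $\delta\ge 2$ is $\frac{3n}{\delta+1}+O(1)$. Lee, Lin, Tsai and Wu [\textit{arXiv:2611.05043}] recently showed that if such a graph has $k$ edge-disjoint spanning trees, then these trees can be chosen with diameter $O(n/\delta)$. We determine the optimal leading constant for all $k\le\delta/216$. In this range all $k$ trees can be chosen with diameter at most $(3+o(1))n/\delta$, where $o(1)$ tends to zero as $\delta$ and $n/\delta$ grow. A linear restriction on $k$ is necessary: for $k=(\frac12+o(1))\delta$ we construct graphs in which each of the $k$ trees must have diameter at least $(4-o(1))n/\delta$.
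\end{abstract}

\section{Introduction}\label{sec:intro}

Graphs are finite and simple, while multigraphs may have parallel edges. We write $|G|$ for the number of vertices of a graph $G$, $\diam(G)$ for its diameter, and $d_G(v,S)$ for the distance in $G$ from a vertex $v$ to a vertex set or subgraph $S$. A multigraph is \textit{$k$-tree-connected} if it has $k$ pairwise edge-disjoint spanning trees. A single vertex is $k$-tree-connected for every $k$. Logarithms are natural, and all constants implied by $O(\cdot)$ are absolute.

Tutte \cite{Tutte} and Nash-Williams \cite{NW61} characterized $k$-tree-connected graphs in 1961. Their theorem implies that a $\lambda$-edge-connected graph has $\lfloor\lambda/2\rfloor$ edge-disjoint spanning trees, but it gives no control of distances in the trees. These distances matter when the trees carry messages in parallel, since the number of trees determines the throughput and their diameter determines the delay. Chuzhoy, Parter and Tan \cite{CPT} studied the diameter of such trees in terms of the diameter of the graph, and Galil and Yu \cite{GY} bounded the lengths of the edge-disjoint paths in Menger's theorem.

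Our subject is the dependence on the order $n$ and the minimum degree $\delta$. Erd\H{o}s, Pach, Pollack and Tuza \cite{EPPT} bounded the diameter of a connected graph by $\frac{3n}{\delta+1}+O(1)$ and its radius by $\frac{3n}{2(\delta+1)}+O(1)$. So one spanning tree of diameter at most $\frac{3n}{\delta+1}+O(1)$ always exists. In 2000, Hasunuma \cite{Has} showed that a $k$-tree-connected graph has $k$ edge-disjoint spanning trees of diameter $O(kn/\delta)$. Chandra, Chang, Dory, Ghaffari and Leitersdorf \cite{CCDGL} found $\Omega(\lambda/\log n)$ edge-disjoint spanning trees of diameter $O((n\log n)/\delta)$ in every $\lambda$-edge-connected graph. The correct order of magnitude was obtained recently by Lee, Lin, Tsai and Wu, who also bound the number of internal vertices of the trees.

\begin{theorem}[\cite{LLTW}]\label{thm:LLTW}
Every $k$-tree-connected graph with $n$ vertices and minimum degree $\delta\ge1$ has $k$ edge-disjoint spanning trees, each of diameter $O(n/\delta)$.
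\end{theorem}

There remains the problem of the leading constant: can all $k$ trees meet the Erd\H{o}s--Pach--Pollack--Tuza bound asymptotically? To our knowledge this was not known for any $k\ge2$. Bau and Dankelmann \cite{BD} asked the corresponding question for strong orientations. Cochran and Wang \cite{CW} answered it asymptotically, and Ai, Chen and Feng \cite{ACF} then obtained the bound $\frac{3n}{\delta+1}+O(1)$. We show that for tree packings the answer is yes, even when $k$ is proportional to $\delta$.

\begin{theorem}\label{thm:main}
There is an absolute constant $C$ with the following property. Every $k$-tree-connected graph with $n$ vertices and minimum degree $\delta\ge216k$ has $k$ edge-disjoint spanning trees, each of diameter at most
\[
(3+C\xi)\frac n\delta,\qquad\text{where }\ \xi=\sqrt{\frac{\log\delta}{\delta}}+\sqrt{\frac{\delta}{n}}.
\]
\end{theorem}

In particular, for every $\epsilon>0$ the diameters are at most $(3+\epsilon)n/\delta+O(1/\epsilon)$ once $\delta$ is large in terms of $\epsilon$. A $\lambda$-edge-connected graph has $\min\{\lfloor\lambda/2\rfloor,\lfloor\delta/216\rfloor\}$ such trees. For unrestricted $k$ the answer is no, so the range of $k$ in Theorem \ref{thm:main} is optimal up to the value of the constant $216$.

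\begin{theorem}\label{thm:lower}
There is a sequence of $k$-tree-connected graphs with $k\to\infty$, $n/\delta\to\infty$ and $\delta=(2-o(1))k$ such that every tree in every family of $k$ edge-disjoint spanning trees has diameter at least $(4-o(1))n/\delta$.
\end{theorem}

The proof of Theorem \ref{thm:main} starts from the idea of Cochran and Wang \cite{CW}. They build a core that is close to all vertices and mark every third vertex along its paths. Marked vertices with almost disjoint neighborhoods pay for the length of the core, and overlapping neighborhoods supply shortcuts. In our setting $k$ cores compete for the same shortcuts, and some edges cannot be spared at all. Each of these effects would add $O(k/\delta)$ to the leading constant. We remove the first by taking shortcuts in two rounds from two statistically identical sets of reserved edges. We remove the second by making the edges that cannot be spared create side branches, which the cores do not visit.

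We do not determine the optimal constant for $k>\delta/216$, and we have not optimized the number $216$. We expect that Theorem \ref{thm:lower} marks the true threshold.

\begin{conjecture}
Every $k$-tree-connected graph with $n$ vertices and minimum degree $\delta\ge2k$ has $k$ edge-disjoint spanning trees of diameter at most $(3+o(1))n/\delta$, as $\delta$ and $n/\delta$ tend to infinity.
\end{conjecture}

We end this section with the two constructions. For disjoint graphs $F_1,\dots,F_q$, let $F_1+\dots+F_q$ be their union together with all edges between consecutive graphs. Let $a\ge3$ and $\delta=3a-1$. With at least three terms, the graph
\[
K_{2a}+K_a+\dots+K_a+K_{2a}
\]
has minimum degree $\delta$ and diameter $\frac{3n}{\delta+1}-3$. A cut that splits one of the cliques separates two adjacent vertices with at least $\delta-1$ common neighbors. Any other cut has at least $a^2\ge\delta$ edges. The graph is therefore $\delta$-edge-connected and $\lfloor\delta/2\rfloor$-tree-connected. Hence the constant $3$ in Theorem \ref{thm:main} cannot be lowered for any $k$.

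\begin{proof}[Proof of Theorem \ref{thm:lower}]
Let $u\ge3$, $k=u^4$ and $s=2u^3$, and let $q$ be a positive multiple of $u$. Put
\[
F=X_1+A_1+B_1+Y_1+X_2+\dots+X_q+A_q+B_q+Y_q,
\]
where $A_j,B_j$ are cliques of order $k$ and $X_j,Y_j$ are independent sets of order $u^2$. The clique $A_j\cup B_j$ decomposes into $k$ Hamilton paths. Each vertex of $X_j\cup Y_j$ has $k$ edges to this clique, and there are $k$ edges between $Y_j$ and $X_{j+1}$. Thus $F$ is the union of $k$ edge-disjoint spanning trees, and $\diam(F)=4q-1$.

Divide $\bigcup_j(X_j\cup Y_j)$ into $q/u$ groups of size $s$. Form $G$ by joining each group completely to its own new clique of order $2(k-s)+1$. Then $\delta=2k-s$ and $n=(2+o(1))kq$ as $u\to\infty$.

Orient each new clique as a regular tournament, and orient the other new edges towards $F$. Every new vertex has outdegree $k$. Hence $G$ has $k(n-1)$ edges, and every vertex set $U$ meeting $F$ spans at most $k(|U|-1)$ edges. A nonempty set avoiding $F$ satisfies the same bound, because the new cliques have order at most $2k$. By Nash-Williams' forest theorem (see (T2) below), $G$ is the union of $k$ edge-disjoint spanning trees.

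Any $k$ edge-disjoint spanning trees of $G$ use all edges of $G$, including the $k(|F|-1)$ edges of $F$. So each of them contains a spanning tree of $F$ and has diameter at least $4q-1=(4-o(1))n/\delta$.
\end{proof}

\section{Main Lemma}

This section constructs the cores of the $k$ trees. Write $[k]=\{1,\dots,k\}$. We use the following known results, of which the first four hold for multigraphs.

\begin{enumerate}[label=(T\arabic*)]
\item A multigraph is $m$-tree-connected if and only if every partition of its vertices into $t$ classes has at least $m(t-1)$ edges between classes \cite{NW61,Tutte}.
\item The edges can be partitioned into $m$ forests if and only if every nonempty vertex set $U$ spans at most $m(|U|-1)$ edges \cite{NW64}.
\item In a $k$-tree-connected multigraph, every union of $k$ forests is contained in a union of $k$ edge-disjoint spanning trees. This is a case of the matroid union theorem \cite{EF}.
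\item Given two edge-disjoint spanning trees and an edge set $A$, the union of the trees can be partitioned into two spanning trees whose numbers of edges in $A$ differ by at most one \cite{FS}.
\item If $f$ is a function of at most $N$ independent random variables, and changing one variable changes $f$ by at most $2$, then $\Pr(|f-\mathbb Ef|>t)\le2e^{-t^2/(2N)}$ \cite{McD}.
\end{enumerate}

\begin{lemma}\label{lem:main}
Let $G$ be a $k$-tree-connected graph with $n$ vertices and minimum degree $\delta\ge216k$, where $\delta$ exceeds a sufficiently large absolute constant. Let $\xi$ be as in Theorem \ref{thm:main}. Then $G$ has pairwise edge-disjoint spanning subgraphs $G_1^*,\dots,G_k^*$ and trees $H_i^*\subseteq G_i^*$ such that, for every $i\in[k]$,
\begin{enumerate}[(a)]
\item $|H_i^*|\le(3+O(\xi))n/\delta$;
\item $d_{G_i^*}(v,H_i^*)=O(\sqrt{n/\delta})$ for every $v\in V(G)$.
\end{enumerate}
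\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:main}]
We often use that $\delta$, $\sqrt{n\delta}$ and $n/\sqrt\delta$ are all at most $\xi n$.

We first isolate the edges that may be indispensable for the packing. Given a graph $F$ and an integer $m\ge1$, let $\cP_m(F)$ be a partition of $V(F)$ into as few parts as possible such that each part induces an $m$-tree-connected graph.

\begin{claim}\label{cl:partition}
Among any $t\ge2$ parts of $\cP_m(F)$, fewer than $m(t-1)$ edges of $F$ join different parts.
\end{claim}
\begin{proof}
Take a smallest family of at least two parts for which this fails. Contract each of its parts and delete loops, obtaining a multigraph with $t$ vertices and at least $m(t-1)$ edges. By minimality, each nonempty proper subset $U$ of its vertices spans at most $m(|U|-1)$ edges. So a partition into $t'\ge2$ classes has at least $m(t-1)-m(t-t')=m(t'-1)$ edges between classes. By (T1) the multigraph is $m$-tree-connected. Hence the $t$ parts can be merged into one, a contradiction.
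\end{proof}

Let $K=\lfloor\delta/14\rfloor\ge k$ and $\cP=\cP_K(G)$. From now on, a \textit{part} is a member of $\cP$. An edge is \textit{inner} if its ends lie in one part, and \textit{crossing} otherwise. Let $Q$ be the multigraph with vertex set $\cP$ formed by the crossing edges. It is $k$-tree-connected because $G$ is.

Let $c(x)$ be the number of crossing edges at a vertex $x$, and let $c(X)=\sum_{x\in X}c(x)$. A part $X$ is \textit{quiet} if $c(X)\le\delta/3$, and \textit{busy} otherwise. Let $b$ be the sum of $c(X)$ over all busy parts.

\begin{claim}\label{cl:quotient}
Every quiet part has more than $\delta$ vertices, and $|\cP|\le2n/\delta$. Moreover, $Q$ has edge-disjoint spanning trees $Q_1,\dots,Q_k$, each with at least $b/\delta$ quiet leaves.
\end{claim}
\begin{proof}
If $|X|\le\delta$, then $c(X)\ge|X|(\delta+1-|X|)\ge\delta$, so $X$ is busy. By Claim \ref{cl:partition}, $Q$ has fewer than $K|\cP|$ edges. Thus at most $6K|\cP|/\delta\le|\cP|/2$ parts are busy. At most $n/\delta$ parts are quiet, so $|\cP|\le2n/\delta$.

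For the last assertion we may assume $b>0$. Let $A$ be the set of edges of $Q$ incident with a busy part, so that $|A|\ge b/2$. By Claim \ref{cl:partition} and (T2), $A$ can be partitioned into $K$ forests. Applying (T3) to the $k$ largest gives $k$ edge-disjoint spanning trees that together contain at least $k|A|/K$ edges of $A$. While two of the trees differ by at least two in their numbers of edges of $A$, apply (T4) to them. The sum of the squares of these numbers decreases, so the process ends. Each resulting tree $Q_i$ has at least $|A|/K-1\ge7b/\delta-1$ edges of $A$.

There are at most $3b/\delta$ busy parts. Therefore
\[
\sum_{X\text{ quiet}}\bigl(2-\deg_{Q_i}(X)\bigr)=2+\sum_{X\text{ busy}}\bigl(\deg_{Q_i}(X)-2\bigr)\ge\frac{7b}{\delta}-\frac{6b}{\delta}.
\]
The left side is at most the number of quiet leaves of $Q_i$.
\end{proof}

Call a vertex $x$ \textit{heavy} if it lies in a quiet part and $c(x)>\sqrt\delta$. Each part has fewer than $\sqrt\delta$ heavy vertices. For each vertex $x$ we can therefore fix a set $N(x)$ of non-heavy neighbors of $x$, all in the part of $x$, such that
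\begin{equation}\label{eq:N}
\delta-c(x)-\sqrt\delta\le|N(x)|\le\delta.
\end{equation}
Define the \textit{overlap} of a vertex set $M$ by
\[
\ov(M)=\sum_{x\in M}|N(x)|-\Bigl|\bigcup_{x\in M}N(x)\Bigr|.
\]
Deleting one element from one of the sets $N(x)$ lowers this expression by $0$ or $1$.

We will color the inner edges with colors $0,1,2$. Color $0$ provides connectivity, and colors $1$ and $2$ are reserved for the two rounds of shortcuts. For $a\in\{1,2\}$, let $N_a(x)$ be the set of $w\in N(x)$ for which $xw$ has color $a$. Define $\ov_a(M)$ as above with $N_a$ in place of $N$. Put $m=\lfloor K/4\rfloor$ and $C_1=30000$.

\begin{claim}\label{cl:coloring}
There are a coloring of the inner edges and a set $E^*$ of at most $2n/K$ inner edges such that
\begin{enumerate}[(i)]
\item every part has $m$ edge-disjoint spanning trees whose edges have color $0$ or lie in $E^*$;
\item every set $M$ of at most $C_1n/\delta$ vertices satisfies
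\[
\tfrac19\ov(M)-O(\xi n)\le\ov_2(M)\le\ov_1(M)+O(\xi n).
\]
\end{enumerate}
\end{claim}
\begin{proof}
Color the inner edges independently and uniformly at random.

For (i) we use the double counting behind the sampling lemma of G\"artner and Welzl \cite{GW}; see also Karger \cite{Kar} on packing bases in random samples. Fix a part $X$, and let $F$ be the graph on $X$ formed by the edges of color $0$. Put $z_j=\mathbb E(|\cP_j(F)|-1)$. For $j\ge1$ and an edge $e$ of $G[X]$, let $\mathcal A_e$ be the event that no $j$-tree-connected subgraph of $F-e$ contains both ends of $e$. This event is independent of the color of $e$.

If $e$ joins two classes of $\cP_j(F)$, then $\mathcal A_e$ holds, by Claim \ref{cl:partition} and (T1). As $G[X]$ is $K$-tree-connected, we get $\sum_e\Pr(\mathcal A_e)\ge Kz_j$. On the other hand, a $(j+1)$-tree-connected graph remains $j$-tree-connected when an edge is deleted. So if $e\in E(F)$ and $\mathcal A_e$ holds, then $e$ joins two classes of $\cP_{j+1}(F)$. Claim \ref{cl:partition} now gives $\frac13\sum_e\Pr(\mathcal A_e)\le(j+1)z_{j+1}$. Hence
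\[
z_j\le\frac{3(j+1)}{K}\,z_{j+1}.
\]
Applying this for $m\le j<\lfloor0.3K\rfloor$ yields $z_m\le0.9^{K/20-1}|X|$.

We can make $F$ $m$-tree-connected by adding at most $m(|\cP_m(F)|-1)$ edges, namely $m$ edge-disjoint spanning trees of $G[X]$ with the classes of $\cP_m(F)$ contracted. Let $E^*$ consist of the edges added in all parts. Since $K$ is large, $\mathbb E|E^*|\le K\cdot0.9^{K/20-1}n\le n/K$. Thus $|E^*|\le2n/K$ with probability at least $1/2$.

For (ii), fix $M$. By symmetry $\ov_1(M)$ and $\ov_2(M)$ have the same mean $\mu(M)$. Suppose that $w$ lies in $t\ge1$ of the sets $N(x)$ with $x\in M$. Let $I_1,\dots,I_t$ indicate which of the corresponding edges $xw$ have color $a$. Then $w$ contributes $t-1$ to $\ov(M)$ and at least $I_1(I_2+\dots+I_t)$ to $\ov_a(M)$. Therefore $\mu(M)\ge\ov(M)/9$.

The variable $\ov_a(M)$ depends on at most $\delta|M|\le C_1n$ edges, and recoloring one edge changes it by at most $2$. By (T5),
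\[
\Pr\Bigl(|\ov_a(M)-\mu(M)|>2C_1n\sqrt{(\log\delta)/\delta}\Bigr)\le2\delta^{-2C_1n/\delta}.
\]
There are at most $(e\delta/C_1)^{C_1n/\delta}\le\delta^{C_1n/\delta}$ choices of $M$. So with probability greater than $1/2$, none of these deviations occurs for any $M$ or $a$. Some coloring therefore has both properties.
\end{proof}

Fix such a coloring. For $a\in\{1,2\}$, let $E_a$ be the set of edges of color $a$ outside $E^*$. The next claim will bring every vertex close to a small core, at the cost of two edges per vertex.

\begin{claim}\label{cl:cluster}
Let $D$ be an orientation of an $n$-vertex graph in which every vertex outside a set $Z$ has outdegree at least $d\ge1$. Then there are a spanning subdigraph $F$ of maximum outdegree at most $2$ and a set $S$ of at most $|Z|+2n/d$ vertices such that every vertex is within distance $22$ of $S$ in the underlying graph of $F$.
\end{claim}
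\begin{proof}
Let $s=\lceil\sqrt d\,\rceil$. Take a maximal family of vertex-disjoint stars, each having $s$ arcs directed towards its center. Let $U$ consist of $Z$ and the vertices of these stars. Let $W_j$ be the set of vertices with no directed path of length at most $j$ to $U$. By maximality, each vertex of $W_0$ has fewer than $\sqrt d$ in-neighbors in $W_0$. Each vertex of $W_{j+1}$ has at least $d$ out-neighbors, all in $W_j$. Thus $|W_{j+1}|\le|W_j|/\sqrt d$, and so $|W_2|\le n/d$. Put $S_0=Z\cup W_2$.

Start $F$ with the arcs of the stars. For each vertex outside $U\cup W_2$, add the first arc of a shortest directed path from it to $U$. Call the resulting components \textit{clusters}. Each cluster contains a star or a vertex of $S_0$, and all its vertices are within distance $3$ of the center of that star or of that vertex.

For each star, go through its leaves in turn. Consider the union of the cluster of the star and the clusters reached by the earlier leaves. If this union avoids $S_0$ and has fewer than $d$ vertices, add to $F$ an arc from the current leaf to a vertex outside it. There are $s$ leaves, and a cluster avoiding $S_0$ has more than $s$ vertices. So the final union meets $S_0$ or has at least $d$ vertices.

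Now $F$ has maximum outdegree at most $2$. Every ball of radius $3+1+1+6=11$ in its underlying graph meets $S_0$ or has at least $d$ vertices. Take a maximal disjoint family of such balls with at least $d$ vertices each, and form $S$ by adding their centers to $S_0$.
\end{proof}

In each part, take the $m$ trees given by Claim \ref{cl:coloring}(i). Set $k$ of them aside, and orient the other $m-k$ towards one root of the part. Let $D$ be the union of the oriented trees over all parts, and let $Z$ be the set of roots. Every vertex outside $Z$ has outdegree $m-k$, and
\[
m-3k\ge\frac\delta{56}-2-\frac\delta{72}\ge\frac\delta{300}.
\]
So we may apply Claim \ref{cl:cluster} with $d=\delta/300$ a total of $k$ times, each time deleting the arcs used. This gives edge-disjoint graphs $F_1,\dots,F_k$ and corresponding sets $S_1,\dots,S_k$ of size at most $602n/\delta$.

Let $G_i$ consist of $F_i$, the edges of $Q_i$, and the $i$th tree set aside in each part. The graphs $G_1,\dots,G_k$ are connected, spanning and pairwise edge-disjoint. They avoid $E_1\cup E_2$, and the crossing edges of $G_i$ are exactly the edges of $Q_i$.

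Joining two vertices of $S_i$ whenever their distance in $G_i$ is at most $45$ gives a connected graph on $S_i$. Hence $S_i$ lies in a tree $B_i\subseteq G_i$ with $|B_i|\le45|S_i|\le C_1n/\delta$. Take a closed walk that traverses each edge of $B_i$ twice. Let $R_i$ consist of its first vertex and every $\lceil\sqrt{n/\delta}\,\rceil$th vertex after that. Then
\begin{equation}\label{eq:R}
|R_i|=O(\sqrt{n/\delta})\quad\text{and}\quad d_{G_i}(v,R_i)=O(\sqrt{n/\delta})\ \text{ for all }v\in V(G).
\end{equation}
It remains to connect each $R_i$ using at most $(3+O(\xi))n/\delta$ vertices.

For the first round, choose pairwise edge-disjoint trees $H_1,\dots,H_k$ such that
\[
R_i\subseteq V(H_i),\qquad E(H_i)\subseteq E(G_i)\cup E_1,\qquad |H_i|\le C_1n/\delta.
\]
The trees $B_i$ show that such a choice exists. Make the choice so that $\sum_i|H_i|$ is minimum. Subject to this, minimize the sum over $i$ of the number of heavy vertices of $H_i$. In particular, all leaves of $H_i$ lie in $R_i$.

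Fix $i$. At most $2|R_i|$ vertices of $H_i$ lie in $R_i$ or have degree at least three. Deleting them leaves at most $2|R_i|$ paths, which we call \textit{threads}. Remove the first two and the last two vertices of each thread, or all its vertices if it has at most four. Cut what remains at the crossing edges, and call the resulting paths \textit{segments}. Each segment lies in one part, and together the segments have at least $|H_i|-10|R_i|$ vertices.

On each segment $x_1x_2\cdots x_\ell$ we \textit{mark} vertices according to the following cases.

\smallskip
\noindent\textbf{Case 1}: The part is busy, or $3\nmid\ell$. Mark $x_1,x_4,x_7,\dots$.

\smallskip
\noindent\textbf{Case 2}: The part is quiet, $3\mid\ell$, and none of $x_2,x_5,\dots,x_{\ell-1}$ is heavy. Mark these vertices.

\smallskip
\noindent\textbf{Case 3}: The part is quiet, $3\mid\ell$, and some $x_{3j+2}$ is heavy. Fix one such $j$. Mark $x_1,x_4,\dots,x_{3j+1}$ and $x_{3j+3},x_{3j+6},\dots,x_\ell$. Call $\{x_{3j+1},x_{3j+3}\}$ a \textit{close pair}.

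\smallskip
Let $M_i$ be the set of marked vertices of $H_i$, and let $\sigma_i$ be the number of close pairs. We first show that a core that is too large has a large overlap.

\begin{claim}\label{cl:overlap}
$\ov(M_i)\ge\frac\delta3(|H_i|+\sigma_i)-n-O(\xi n)$.
\end{claim}
\begin{proof}
Sum $\delta-c(x)$ over the marked vertices of a segment with $\ell$ vertices. Suppose first that its part is quiet, so that the terms $c(x)$ add up to at most $\delta/3$. In Case 1 at least $(\ell+1)/3$ vertices are marked, so the sum is at least $\delta\ell/3$. In Case 2 it is at least $(\delta-\sqrt\delta)\ell/3$. In Case 3 there are $\ell/3+1$ marked vertices, so it is at least $\delta\ell/3+2\delta/3$. A segment in a busy part has at least $\ell/3$ marked vertices, and the terms $c(x)$ from all such segments add up to at most $b$. By \eqref{eq:N} and \eqref{eq:R},
\[
\sum_{x\in M_i}|N(x)|\ge\frac\delta3(|H_i|+\sigma_i)-b-O(\xi n).
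\]

Let $X$ be a leaf of $Q_i$ that avoids $R_i$. At most one edge of $H_i$ leaves $X$, and no leaf of $H_i$ lies in $X$. So $H_i$ avoids $X$, and hence so does every set $N(x)$ with $x\in M_i$. By Claim \ref{cl:quotient},
\[
\Bigl|\bigcup_{x\in M_i}N(x)\Bigr|\le n-\delta\Bigl(\frac b\delta-|R_i|\Bigr)\le n-b+O(\xi n).
\]
Subtracting the second estimate from the first proves the claim.
\end{proof}

We next describe the vertices that a shortcut lets us delete. A \textit{gap} of $H_i$ is a pair of adjacent vertices of one of the following two kinds:
\begin{itemize}
\item the two vertices between marked vertices at distance three on a segment;
\item the first two or the last two vertices of a thread with at least five vertices.
\end{itemize}
Distinct gaps are disjoint and nonadjacent in $H_i$. Their vertices have degree two and lie outside $R_i\cup M_i$. Call the components left after deleting all gaps \textit{beads}. With the beads as vertices and the gaps as edges, we obtain a tree.

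The crossing edges of $H_i$ belong to the tree $Q_i$. So a path in $H_i$ whose ends lie in one part stays in that part. If its ends are marked and it contains no gap, then it lies in one segment, and its ends form a close pair. Thus
\begin{equation}\label{eq:bead}
\text{two marked vertices in the same part and the same bead form a close pair.}
\end{equation}

The choice of $H_1,\dots,H_k$ prevents the overlap from being concentrated on a few marked vertices.

\begin{claim}\label{cl:spread}
Every $M\subseteq M_i$ satisfies $\ov_2(M)\le2k|M|+O(\xi n)$.
\end{claim}
\begin{proof}
Call an edge \textit{free} if it lies in $E_1$ and in none of $H_1,\dots,H_k$. Suppose that there are distinct $x,y\in M$ and $w\in N(x)\cap N(y)$ such that $xw$ and $yw$ are free. Then $x$ and $y$ lie in the same part.

If $x$ and $y$ lie in different beads, delete a gap on the path between them in $H_i$ and add the path $xwy$. The result is connected, contains $R_i$, and has fewer vertices than $H_i$. Otherwise $\{x,y\}$ is a close pair by \eqref{eq:bead}. Delete the heavy vertex between them and add $xwy$. Since $w$ is not heavy, the result has fewer heavy vertices and no more vertices than $H_i$. In both cases, replacing $H_i$ by a spanning tree of the new graph contradicts our choice.

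Hence the sets $N_1(x)$ with $x\in M$ become pairwise disjoint once we delete from each $N_1(x)$ those $w$ for which $xw$ is not free. In a tree, the sum of $\deg(x)-2$ over any set of vertices is at most the number of leaves. Therefore
\[
\ov_1(M)\le2|E^*|+\sum_{j=1}^k\ \sum_{x\in M\cap V(H_j)}\deg_{H_j}(x)\le2|E^*|+2k|M|+\sum_{j=1}^k|R_j|\le2k|M|+O(\xi n).
\]
Claim \ref{cl:coloring}(ii) transfers this bound to $\ov_2(M)$.
\end{proof}

The last claim shows that many shortcuts can be used at once.

\begin{claim}\label{cl:shortcuts}
Let $\rho\ge1$ be an integer, and let $\Phi$ be an abstract forest on $M_i$ with $\rho+\sigma_i$ edges. Suppose that for each edge $xy$ of $\Phi$ we are given a path of two inner edges from $x$ to $y$. Then the union of $H_i$ and some $\rho$ of these paths contains a tree that includes $R_i$ and has at most $|H_i|-\rho$ vertices.
\end{claim}
\begin{proof}
Suppose that there are $\beta$ beads, containing $\gamma$ crossing edges in total. From the union of the beads, delete these crossing edges and one edge on the path joining each close pair. This leaves $\beta+\gamma+\sigma_i$ components. By \eqref{eq:bead}, each contains at most one marked vertex. So adding the edges of $\Phi$ leaves $\beta+\gamma-\rho$ components, each inside one part. The $\gamma$ crossing edges form a forest in $Q$, so restoring them leaves $\beta-\rho$ components.

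It follows that some $\rho$ edges of $\Phi$ form a forest when the beads are contracted. Extend this forest to a spanning tree on the beads by adding gaps. Exactly $\rho$ gaps remain unused. The beads, the used gaps and the $\rho$ given paths form a connected graph containing $R_i$. We have deleted $2\rho$ vertices and added at most $\rho$, so any spanning tree of this graph will do.
\end{proof}

We now carry out the second round. Let $C_2$ be a sufficiently large absolute constant, and put
\[
L=\lceil(3+C_2\xi)n/\delta\rceil,\qquad \rho_i=\max\{0,|H_i|-L\}.
\]
None of the constants implied below depends on $C_2$. Relabel so that $\rho_1\le\dots\le\rho_k$. For $i=1,\dots,k$ in turn, we construct a tree $H_i^*$ that contains $R_i$ and has at most $L$ vertices. Besides edges of $H_i$, it will use at most $2\rho_i$ edges, all from $E_2$ and none used by an earlier tree.

If $\rho_i=0$, take $H_i^*=H_i$. Suppose $\rho_i>0$. Because of the ordering, the earlier trees have used at most $2k\rho_i$ edges of $E_2$. Let $N'(x)$ be the set of $w\in N(x)$ for which $xw$ is an unused edge of $E_2$, and let $\ov'$ be the corresponding overlap. Each used edge, and each edge of $E^*$, removes at most two elements from the sets $N_2(x)$. By Claims \ref{cl:coloring}(ii) and \ref{cl:overlap}, and since $|H_i|=L+\rho_i$,
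\begin{equation}\label{eq:low}
\ov'(M_i)\ge\ov_2(M_i)-4k\rho_i-2|E^*|\ge\frac\delta{27}(\rho_i+\sigma_i)-4k\rho_i+\frac{C_2}{27}\xi n-O(\xi n).
\end{equation}

Let $\Gamma$ be the graph on $M_i$ in which $x$ and $y$ are adjacent when $N'(x)\cap N'(y)\ne\emptyset$. Let $r$ be the number of edges in a largest forest of $\Gamma$. The set $M$ of non-isolated vertices of $\Gamma$ has at most $2r$ elements. By Claim \ref{cl:spread},
\begin{equation}\label{eq:up}
\ov'(M_i)=\ov'(M)\le\ov_2(M)\le4kr+O(\xi n).
\end{equation}
For $C_2$ large enough, \eqref{eq:low}, \eqref{eq:up} and $\delta\ge216k$ give
\[
4kr\ge\Bigl(\frac\delta{27}-4k\Bigr)(\rho_i+\sigma_i)\ge4k(\rho_i+\sigma_i).
\]
So $\Gamma$ contains a forest with $\rho_i+\sigma_i$ edges. Each of these edges corresponds to a path of two unused edges of $E_2$, and Claim \ref{cl:shortcuts} provides the tree $H_i^*$.

Finally, let $G_i^*=G_i\cup H_i^*$. An edge of $H_i^*$ outside $G_i$ is either an edge of $E_1$ in $H_i$ or an edge of $E_2$ used only by $H_i^*$. Hence $G_1^*,\dots,G_k^*$ are pairwise edge-disjoint. Property (a) holds because $|H_i^*|\le L$. Property (b) follows from \eqref{eq:R}, since $R_i\subseteq V(H_i^*)$.
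\end{proof}

\section{Proof of Theorem \ref{thm:main}}

It remains to extend each core from Lemma \ref{lem:main} to a spanning tree of its own subgraph.

\begin{proof}[Proof of Theorem \ref{thm:main}]
If $\delta$ is at most the absolute constant in Lemma \ref{lem:main}, then $C\xi n/\delta\ge n$ for a suitable $C$, and any $k$ edge-disjoint spanning trees will do. Otherwise, let $G_i^*$ and $H_i^*$ be given by Lemma \ref{lem:main}.

For each vertex $v$ outside $H_i^*$, add to $H_i^*$ the first edge of a shortest path from $v$ to $H_i^*$ in $G_i^*$. This gives a spanning tree $T_i\subseteq G_i^*$ with $d_{T_i}(v,H_i^*)=d_{G_i^*}(v,H_i^*)$ for every $v$. The trees $T_1,\dots,T_k$ are pairwise edge-disjoint, and
\begin{align*}
\diam(T_i)&\le|H_i^*|+2\max_{v}d_{G_i^*}(v,H_i^*)\\
&\le(3+O(\xi))\frac n\delta+O\Bigl(\sqrt{n/\delta}\Bigr).
\end{align*}
Since $\sqrt{n/\delta}\le\xi n/\delta$, the theorem follows.
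\end{proof}

\end{document}
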